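# Optimal local inequalities for singularities of pairs in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove optimal versions, in every dimension, of Cheltsov's two local inequalities. The first is the exact lower bound for the log canonical threshold of a divisor in terms of its multiplicities on the strata of a normal crossing boundary. The second determines exactly which bounds on the mixed multiplicities of an ideal are compatible with a given bound on the minimal log discrepancy, for boundary coefficients of either sign. We also classify the ideals of $\mathbb C[[x_1,\dots,x_n]]$ that attain equality in the Demailly–Pham inequality, confirming over $\mathbb C$ a conjecture of Bivià-Ausina and Baily.

## 1. Introduction

Let $O$ be a point of a smooth complex variety $X$ of dimension $n$, with local ring $(R,\mathfrak m)$. All coefficients are rational, "lc" means log canonical at $O$, and $t_+=\max(t,0)$. Except in Theorem B, we fix local coordinates $x_1,\dots,x_n$ and put
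$$\Delta_i=\{x_i=0\},\qquad \Delta=\sum a_i\Delta_i,\qquad b_i=1-a_i .$$
The letter $D$ denotes an effective $\mathbb Q$-divisor, and $m=\operatorname{mult}_OD$. If $n=2$, we put $I_i=(D\cdot\Delta_i)_O$.

For a proper ideal $\mathfrak a$ of height at least $j$, let $e_j(\mathfrak a)$ be the Samuel multiplicity of its restriction to a general $j$-dimensional linear subspace through $O$. We put $e_0=1$.

### 1.1. Known results

**The first inequality.** Let $n=2$ and $a_1,a_2\ge0$. Suppose that $D$ contains neither $\Delta_1$ nor $\Delta_2$, and that $(X,\Delta+D)$ is not lc. The main theorem of Cheltsov [Ch1] is the implication
$$\alpha a_1+\beta a_2\le1\ \Longrightarrow\ I_1>M+Aa_1-a_2\ \text{ or }\ I_2>N+Ba_2-a_1. \tag{1}$$
It is proved for non-negative parameters satisfying
$$A(B-1)\ge1\ge\max(M,N),\quad \alpha(A+M-1)\ge A^2(B+N-1)\beta,\quad \alpha(1-M)+A\beta\ge A,$$
together with either $2M+AN\le2$ or
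$$\alpha(B+1-MB-N)+\beta(A+1-AN-M)\ge AB-1. \tag{2}$$

Later work, also on surfaces, shows that for $m\le1$ and $0\le a_i\le1$ the pair is lc in each of the following cases. A bound with zero denominator is read as $\infty$.

- $I_1\le2b_2$ and $I_2\le2b_1$ (Cheltsov [Ch2, Theorem 13]).
- $I_1\le\frac{mb_2}{(m-b_1)_+}-b_1$, and either $I_2\le b_1+b_2$ or $m\le b_2$ (Cheltsov–Rubinstein–Zhang [CRZ, Theorem 3.4], for $a_1>0$ and $a_2<1$).
- $a_2=0$ and $I_1\le\frac{m}{(m-b_1)_+}$ (Han–Jiang–Luo [HJL, Theorem 1.11]). This is optimal for one boundary curve.

**The second inequality.** Let $n=2$ and $\Delta=-\delta\Delta_1$ with $\delta\ge0$. Let $\mathfrak a$ be the base ideal of a mobile linear system, so that $e_2(\mathfrak a)$ is the local intersection number of two general members. If $\operatorname{mld}_O(X,\Delta+c\mathfrak a)\le1$, then by [Ch1]
$$c^2e_2(\mathfrak a)\ge\max(1+2\delta,\,4\delta). \tag{3}$$

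The analogue for log discrepancy $0$ is due to Corti [Co]. De Fernex, Ein and Mustață extended it to all dimensions, with no boundary [FEM1] or one negative boundary component [FEM2]. Without boundary, Demailly and Pham [DP] proved the stronger bound
$$\operatorname{lct}(\mathfrak a)\ge E_n(\mathfrak a),\qquad\text{where}\quad E_l(\mathfrak a)=\sum_{j=1}^l\frac{e_{j-1}(\mathfrak a)}{e_j(\mathfrak a)}. \tag{4}$$

Bivià-Ausina [Bi1] classified the equality cases among ideals having the same threshold as their term ideal. Baily [Ba] classified the homogeneous ideals with $\operatorname{lct}=E_l$, proving the graded case of a conjecture in [Bi2, Remark 3.7]. He conjectured the same classification in the local case, up to an analytic change of coordinates, and verified it in dimension two.

### 1.2. New results

For $\varnothing\ne J\subset\{1,\dots,n\}$, put
$$L_J=\{x_i=0\text{ for all }i\notin J\},\qquad m_J=\operatorname{mult}_O(D|_{L_J}).$$
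We set $m_J=\infty$ if $L_J\subset\operatorname{Supp}D$, and $m_\varnothing=\infty$. Note that $m_J\ge m_{J'}$ whenever $J\subset J'$.

**Theorem A.** *Let $0\le a_i\le1$ and $O\in\operatorname{Supp}D$. Then*
$$\operatorname{lct}_O(X,\Delta;D)\ \ge\ \lambda:=\min\Big\{\frac1{m_{\{i_1,\dots,i_k\}}}+\sum_{l=k+1}^n\frac{b_{i_l}}{m_{\{i_1,\dots,i_l\}}}\Big\},$$
*where the minimum is over all orderings $(i_1,\dots,i_n)$ of $\{1,\dots,n\}$ and all $0\le k\le n$.*

*The bound is optimal for all data. Given positive rational numbers $(m_J)_{J\ne\varnothing}$ with $m_J\ge m_{J'}$ for $J\subset J'$, the infimum of the threshold over all $D$ with exactly these multiplicities equals $\lambda$.*

For $n=2$, the theorem says that $(X,\Delta+D)$ is lc if
$$m\le1,\qquad I_1\le\frac{mb_2}{(m-b_1)_+},\qquad I_2\le\frac{mb_1}{(m-b_2)_+},$$
and that no criterion in terms of $a_1,a_2,m,I_1,I_2$ can do better. This contains the three criteria listed above. In particular, it removes the term $-b_1$ from the bound in [CRZ] and weakens the side condition there.

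**Corollary 1.** *Let $0\le a_i\le1$, and suppose that $m_J\le1$ whenever $|J|=2$. If $(X,\Delta+D)$ is not lc, then $\sum_i b_i/m_{\{i\}}<1$. In particular, $(D\cdot L_{\{i\}})_O>n(1-a_i)$ for some $i$.*

The next two statements are the optimal form of (1).

**Corollary 2.** *Let $n=2$, $0\le a_i\le1$ and $p_1,p_2\in\mathbb Q$. There is a divisor $D$ with $I_1\le p_1$ and $I_2\le p_2$ such that $(X,\Delta+D)$ is not lc if and only if*
$$\min(p_1,p_2)>1\quad\text{or}\quad(p_1+a_2-1)_+(p_2+a_1-1)_+>(1-a_1)(1-a_2).$$

**Corollary 3.** *Let $A,B,M,N,\alpha,\beta\ge0$ satisfy $M,N\le1$, $A+M>1$, $B+N>1$, $K:=AB>1$ and $(\alpha,\beta)\neq(0,0)$. Put*
$$P=\frac{\alpha(A+M-1)}A,\quad Q=\frac{\beta(B+N-1)}B,\quad
\theta=\begin{cases}Q&\text{if }P\ge KQ,\\ P&\text{if }Q\ge KP,\\ \frac{2\sqrt{KPQ}-P-Q}{K-1}&\text{otherwise.}\end{cases}$$
*Then (1) holds for all $a_1,a_2,D$ as in §1.1 if and only if (2) holds and*
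$$\frac{\alpha(1-M)}A+\frac{\beta(1-N)}B+\theta\ge1. \tag{5}$$

Cheltsov's hypotheses fall within the case $P\ge KQ$, where (5) reads $\alpha(1-M)+A\beta\ge A$. Even in that case, his condition $A(B-1)\ge1$ can be weakened to $AB>1$.

Theorem A rests on the following exchange principle, which allows an arbitrary boundary.

**Theorem B.** *Let $\Delta_1,\dots,\Delta_r$ be any prime divisors through $O$, with $r\ge1$, and let $\Delta=\sum a_i\Delta_i$ have coefficients of any sign. If $m\le1$, then there is an index $i$ such that, for all $s\in[0,1]$,*
$$\operatorname{mld}_O\big(X,\Delta+(1-s)D+sm\Delta_i\big)\le\operatorname{mld}_O(X,\Delta+D).$$

For the second inequality, order the coordinates so that $a_1\ge\dots\ge a_n$, with any signs allowed. Put
$$\delta=\sum_i(-a_i)_+,\qquad \kappa_i=1-(a_i)_+\ \ (i<n),\qquad \kappa_n=1-(a_n)_++\delta .$$

**Theorem C.** *Let $\tau\in\mathbb Q_{\ge0}$ and $h_1,\dots,h_n\in(0,\infty]$. The following are equivalent.*

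1. *There are an $\mathfrak m$-primary ideal $\mathfrak a$ and a number $c>0$ such that $\operatorname{mld}_O(X,\Delta+c\mathfrak a)\le\tau$ and $c^je_j(\mathfrak a)\le h_j$ for all $j$.*
2. *There are integers $u_1\ge\dots\ge u_n\ge1$ such that $\big(\sum\kappa_iu_i-\tau\big)_+^j\le h_j\,u_1\cdots u_j$ for all $j$.*

For $\tau=0$, this contains the multiplicity bounds of [Co, FEM1, FEM2] by the AM–GM inequality. For $\tau=1$ it gives the exact form of (3).

**Corollary 4.** *Let $n=2$ and $a_1,a_2\le0$. If $\mathfrak a$ is $\mathfrak m$-primary and $\operatorname{mld}_O(X,\Delta+c\mathfrak a)\le1$, then*
$$c^2e_2(\mathfrak a)\ge\min_{k\in\mathbb Z_{>0}}\frac{(k+\delta)^2}{k}.$$
*This bound is attained for all $a_1,a_2\le0$. It is strictly stronger than (3) whenever $\delta\notin\mathbb Z$.*

**Theorem D.** *Let $\mathfrak a\subset\mathbb C[[x_1,\dots,x_n]]$ be a proper ideal of height at least $l\ge1$. Then $\operatorname{lct}(\mathfrak a)=E_l(\mathfrak a)$ if and only if there are formal coordinates $y_1,\dots,y_n$ and positive integers $d_1\le\dots\le d_l$ such that*
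$$\overline{\mathfrak a}=\overline{(y_1^{d_1},\dots,y_l^{d_l})}.$$

Here the bar denotes integral closure.

All four theorems are proved using the invariant factors of the logarithmic Jacobian matrix of an exceptional divisor. These are the generic data of the logarithmic Fitting ideals studied, for other purposes, in [BBGM].

### 1.3. Standard facts

Let $\mathcal V$ be the set of valuations $v=q\operatorname{ord}_E$, where $q\in\mathbb Z_{>0}$ and $E$ is a prime divisor with centre $O$ on a smooth model $Y\to X$. Put
$$A_X(v)=q(1+\operatorname{ord}_EK_{Y/X}),\qquad A_\Gamma(v)=A_X(v)-v(\Gamma).$$
Then $\operatorname{mld}_O(X,\Gamma)=\inf_{\mathcal V}A_\Gamma$. This infimum is either attained or equal to $-\infty$, and it is $-\infty$ exactly when the pair is not lc. Valuations in $\mathcal V$ extend continuously to $\widehat R$.

We use the following results.

- **Inversion of adjunction** [Ko, Theorem 7.5]. Let $H\ni O$ be a smooth divisor, and let $\Gamma\ge0$ not contain $H$. If $(H,\Gamma|_H)$ is lc, then so is $(X,H+\Gamma)$.
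- **Mixed multiplicities** [HS, Chapter 17]. For $\mathfrak m$-primary $\mathfrak a$, the number $e_j(\mathfrak a)$ is the mixed multiplicity $e(\mathfrak a^{[j]},\mathfrak m^{[n-j]})$, and $e_j^2\le e_{j-1}e_{j+1}$.
- **Rees's theorem** [HS, Theorem 11.3.1]. Nested $\mathfrak m$-primary ideals of a regular local ring with equal multiplicities have equal integral closures.
- **Subadditivity** [Mu, Property 1.20]. One has $\operatorname{lct}(\mathfrak a+\mathfrak b)\le\operatorname{lct}(\mathfrak a)+\operatorname{lct}(\mathfrak b)$. This also holds in $\widehat R$, since $\operatorname{lct}(\mathfrak a)=\lim_N\operatorname{lct}(\mathfrak a+\mathfrak m^N)$ by [FM, §2].
- **Diagonal ideals.** For $d_1\le\dots\le d_l$, the ideal $(y_1^{d_1},\dots,y_l^{d_l})$ has $e_j=d_1\cdots d_j$ for $j\le l$, and its threshold is $\sum1/d_i$.

## 2. The exponents of a valuation

Let $v=q\operatorname{ord}_E\in\mathcal V$ have valuation ring $\mathcal O_v$. Choose coordinates $z_1,\dots,z_n$ at a general point of $E=\{z_1=0\}$. Let $\Lambda_v$ be the free $\mathcal O_v$-module with basis
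$$dz_1/z_1,\ dz_2,\ \dots,\ dz_n.$$
Intrinsically, $\Lambda_v$ is generated by the forms $dg/g$ with $g\in\mathbb C(X)^*$.

For a rational $k$-form $\omega$, let $v(\omega)$ be the least value of its coefficients in a basis of $\bigwedge^k\Lambda_v$. Then
$$v(\omega\wedge\omega')\ge v(\omega)+v(\omega'),\qquad v(dx_1\wedge\dots\wedge dx_n)=A_X(v),\qquad v(dg)\ge v(g).$$
The last inequality is an equality if $v(g)>0$, because the coefficient of $dz_1/z_1$ in $dg/g$ is then a unit.

Consider the matrix expressing $dx_1,\dots,dx_n$ in a basis of $\Lambda_v$. The **exponents** $u_1\ge\dots\ge u_n$ of $v$ are the values of the diagonal entries of its Smith normal form. They do not depend on the coordinates. Writing $dx_J=\bigwedge_{i\in J}dx_i$, we have
$$\min_{|J|=k}v(dx_J)=u_{n-k+1}+\dots+u_n. \tag{6}$$

We write $v_w$ for the monomial valuation with weights $w$ in the given coordinates.

**Lemma 5.** *The following hold in any system of local coordinates.*

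(a) *$\sum u_i=A_X(v)$ and $u_n=v(\mathfrak m)\ge1$.*

(b) *If $v(x_1)\ge\dots\ge v(x_n)$, then $u_i\ge v(x_i)$ for all $i$. The exponents of a monomial valuation are its weights in decreasing order.*

(c) *Let $0\le k<n$, and suppose that $v(x_i)\ge u_i$ for $i\le k$. Put $w=(u_1,\dots,u_k,u_{k+1},\dots,u_{k+1})$. Then for all $g\in R$ and all multi-indices $\alpha$,*
$$v(\partial^\alpha g)\ge v(g)-\langle w,\alpha\rangle,\qquad v(g)\le v_w(g).$$
*In particular, one always has $v(\partial_ig)\ge v(g)-u_1$ and $v(g)\le u_1\operatorname{mult}_Og$.*

*Proof.* Part (a) is (6) for $k=n$ and $k=1$.

(b) The submodule of $\Lambda_v/x_i\Lambda_v$ generated by all the $dx_j$ is already generated by $dx_{i+1},\dots,dx_n$. By the Smith form, its minimal number of generators is $\#\{j:u_j<v(x_i)\}$. This number is therefore at most $n-i$, so $u_i\ge v(x_i)$. For a monomial valuation we have $\sum v(x_i)=A_X(v)$, which forces equality.

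(c) Let $\omega_i=\bigwedge_{j\ne i}dx_j$. Bound the factors with $j\le k$ by $v(dx_j)\ge u_j$, and bound the wedge of the remaining factors by (6). This gives $v(\omega_i)\ge A_X(v)-w_i$. Since
$$dg\wedge\omega_i=\pm\,\partial_ig\;dx_1\wedge\dots\wedge dx_n,$$
we obtain $v(\partial_ig)\ge v(g)-w_i$, and we iterate. If $x^\alpha$ occurs in $g$, then $\partial^\alpha g$ is a unit, so $v(g)\le\langle w,\alpha\rangle$. ∎

## 3. Proof of Theorem B

**Lemma 6.** *Let $v\in\mathcal V$ have $u_1\ge2$. Then there is $v'\in\mathcal V$ with $A_X(v')\le A_X(v)-1$ such that, for all nonzero $g\in R$:*

(a) *$v'(g)\ge v(g)-\operatorname{mult}_Og$;*

(b) *$v'(g)=v(g)$ if $v(g)<u_1$.*

*Proof.* Local coordinates give an étale map to $\mathbb A^n$. It identifies $\mathcal V$ with the corresponding set for $(\mathbb A^n,0)$, preserving log discrepancies and exponents. So we may assume that $X=\mathbb A^n$ and, by truncation, that $g$ is a polynomial. By (6), we can number the coordinates so that
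$$v(dx_2\wedge\dots\wedge dx_n)=A_X(v)-u_1.$$

Let $F=\mathbb C(X)$. Extend $v$ to $F(\zeta)$ by
$$\tilde v\Big(\sum g_k\zeta^k\Big)=\min_k\{v(g_k)+k(u_1-1)\}.$$
This is a divisorial valuation, monomial in $(z_1,\zeta)$ on $Y\times\mathbb A^1$. Define $\Lambda_{\tilde v}$ as in §2. The forms $dz_1/z_1,dz_2,\dots,dz_n,d\zeta/\zeta$ lie in $\Lambda_{\tilde v}$. Their wedge has value $0$, because $\tilde v$ has log discrepancy $0$ with respect to $\{z_1\zeta=0\}$. Hence they form a basis.

Let $\sigma:F\to F(\zeta)$ be the embedding that sends $x_1$ to $x_1+\zeta$ and fixes the other coordinates. Put $v'=\tilde v\circ\sigma$. By Taylor's formula,
$$v'(g)=\min_{k\ge0}\{v(\partial_1^kg)+k(u_1-1)\}. \tag{7}$$
Thus $v'$ is integer-valued and centred at $O$.

To see that $v'$ is divisorial, we argue as in [FEM2, §1]. The residue field of $\tilde v$ has transcendence degree $n$ over $\mathbb C$, and $F(\zeta)$ has transcendence degree $1$ over $\sigma(F)$. So the residue field of $v'$ has transcendence degree at least $n-1$. By [KM, Lemma 2.45], $v'\in\mathcal V$.

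By the intrinsic description of $\Lambda$, the map $\sigma$ sends $\Lambda_{v'}$ into $\Lambda_{\tilde v}$. For $\omega=dx_1\wedge\dots\wedge dx_n$, it follows that
$$A_X(v')=v'(\omega)\le\tilde v\Big(\omega+\zeta\,\frac{d\zeta}\zeta\wedge dx_2\wedge\dots\wedge dx_n\Big).$$
The two summands involve disjoint sets of basis elements. The right side is therefore
$$\min\{A_X(v),\ (u_1-1)+A_X(v)-u_1\}=A_X(v)-1.$$

Part (b) is immediate from (7). For (a), put $\mu=\operatorname{mult}_Og$ and use Lemma 5(c). A term of (7) with $k\le\mu$ is at least $v(g)-k\ge v(g)-\mu$. A term with $k>\mu$ is at least $\mu(u_1-1)\ge v(g)-\mu$. ∎

**Proposition 7.** *In the setting of Theorem B, for every $v\in\mathcal V$ there are $v^*\in\mathcal V$ and an index $i$ such that*
$$A_{\Delta+D}(v^*)\le A_{\Delta+D}(v),\qquad v^*(D)\le m\,v^*(\Delta_i).$$

*Proof.* Suppose that $u_1>\max_iv(\Delta_i)$. Then $u_1\ge2$, and we replace $v$ by the valuation $v'$ of Lemma 6. The numbers $v(\Delta_i)$ do not change, $A_X(v)$ drops by at least $1$, and $v(D)$ drops by at most $m\le1$. So $A_{\Delta+D}$ does not increase.

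Since $A_X$ takes positive integer values, this process stops. It ends at a valuation $v^*$ whose first exponent is at most $v^*(\Delta_i)$ for some $i$. Lemma 5(c) then gives $v^*(D)\le m\,v^*(\Delta_i)$. ∎

To prove Theorem B, choose $v$ computing $\operatorname{mld}_O(X,\Delta+D)$. If the mld is $-\infty$, choose instead any $v$ with $A_{\Delta+D}(v)<0$. For $v^*$ and $i$ as in Proposition 7,
$$A_{\Delta+(1-s)D+sm\Delta_i}(v^*)\le A_{\Delta+D}(v^*)\le A_{\Delta+D}(v).$$
This proves the theorem. ∎

## 4. The first inequality

### Proof of Theorem A

*The lower bound.* We use induction on $n$. For $n=1$, both sides equal $b_1/m$. Let $n\ge2$. Since $(X,\Delta)$ is lc, we may assume $\lambda>0$.

Let $\lambda_i$ be the number defined in the same way as $\lambda$ for the divisor $D|_{\Delta_i}$ on the pair $(\Delta_i,\sum_{j\ne i}a_j\Delta_j|_{\Delta_i})$. Set $\lambda_i=0$ if $\Delta_i\subset\operatorname{Supp}D$. By induction and inversion of adjunction, or trivially when $\lambda_i=0$,
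$$(X,\ \Delta+b_i\Delta_i+\lambda_iD)\ \text{ is lc for every }i. \tag{8}$$
Taking $k=n$ in the definition of $\lambda$ gives $\lambda\le1/m$. Taking the orderings that end in $i$ gives $\lambda\le\lambda_i+b_i/m$.

Suppose that $(X,\Delta+\lambda D)$ is not lc. Since $\lambda m\le1$, Proposition 7 applies to $\lambda D$. It gives $v\in\mathcal V$ and an index $i$ with $A_{\Delta+\lambda D}(v)<0$ and $v(D)\le m\,v(\Delta_i)$. Then
$$\lambda v(D)\le\lambda_iv(D)+\frac{b_i}m\,v(D)\le\lambda_iv(D)+b_iv(\Delta_i).$$
So $v$ has negative log discrepancy for the pair (8), a contradiction.

*Optimality.* Renumber the coordinates so that $\lambda$ is attained by the ordering $(1,\dots,n)$ and some $k$. Since $b_1\le1$, we may take $k\ne1$. Put $\mu_l=m_{\{1,\dots,l\}}$.

Let $y_l=x_l$ for $l>k$. If $k\ge2$, also let $y_k=x_1+\dots+x_k$. Let $v$ be the monomial valuation along the common zero locus of these $y_l$, with $v(y_l)=1/\mu_l$. Its centre contains $O$, and $v(x_i)=0$ for $i\le k$. Hence $A_\Delta(v)=\lambda$.

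Fix a rational $\varepsilon\in(0,1)$ and a sufficiently divisible integer $d>0$. For $J\ne\varnothing$, put $l(J)=\max(k,\max J)$ and
$$g_J=y_{l(J)}^{(1-\varepsilon)dm_J}\prod_{i\in J}x_i^{\varepsilon dm_J/|J|}.$$
This polynomial is homogeneous of degree $dm_J$. Its restriction to $L_I$ is nonzero exactly when $J\subset I$.

Let $f$ be a general linear combination of the $g_J$, and put $D=\frac1d\operatorname{div}f$. Then
$$\operatorname{mult}_O(D|_{L_I})=\min_{\varnothing\ne J\subset I}m_J=m_I.$$
Since $J\subset\{1,\dots,l(J)\}$, we have $m_J\ge\mu_{l(J)}$, so $v(g_J)\ge(1-\varepsilon)d$. Thus $v(D)\ge1-\varepsilon$, and the threshold of $D$ is at most $\lambda/(1-\varepsilon)$. ∎

### Proof of Corollary 1

By Theorem A, some term in the definition of $\lambda$ is smaller than $1$. The terms with $k\ge2$ are at least $1$ by hypothesis. The terms with $k\le1$ are at least $\sum b_i/m_{\{i\}}$. ∎

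### Proof of Corollary 2

The second condition in the statement is equivalent to
$$p_1,p_2>0\quad\text{and}\quad \frac{b_1}{p_2}+\frac{b_2}{p_1}<1. \tag{9}$$

Suppose that $D$ exists. Then it passes through $O$, so $p_1,p_2>0$. If $\min(p_1,p_2)\le1$, then $m\le1$. Since $m_{\{1\}}=I_2$ and $m_{\{2\}}=I_1$, Corollary 1 gives (9).

Conversely, if $\min(p_1,p_2)>1$, take $D=\min(p_1,p_2)\cdot\{x_1+x_2=0\}$. If (9) holds, take $D=\frac1d\operatorname{div}(x_1^{dp_2}+x_2^{dp_1})$ with $d$ sufficiently divisible. The monomial valuation with weights $(1/p_2,1/p_1)$ then has negative log discrepancy. ∎

### Proof of Corollary 3

Put $p_1=M+Aa_1-a_2$ and $p_2=N+Ba_2-a_1$. Put $\bar a_1=(1-M)/A$ and $\bar a_2=(1-N)/B$; both lie in $[0,1)$. Define $\xi$ and $\eta$ by
$$a_1=\bar a_1+(1-\bar a_1)\xi,\qquad a_2=\bar a_2+(1-\bar a_2)\eta.$$
Consider the open sets
$$U=\{p_1>1,\ p_2>1\},\qquad W=\{\xi>0,\ \eta>0,\ (K-1)\xi\eta+\xi+\eta>1\}.$$
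The set $U$ is a cone with edge directions $(1,A)$ and $(B,1)$ and with vertex
$$\frac1{K-1}\big(B+1-MB-N,\ A+1-AN-M\big).$$
Both $U$ and $W$ lie in the positive quadrant.

Call a rational point $(a_1,a_2)$ with $a_i\ge0$ *bad* if some $D$ with $I_1\le p_1$ and $I_2\le p_2$ makes the pair non-lc. We have three facts.

- If $a_1,a_2\le1$, the point is bad exactly when it lies in $U\cup W$. This is Corollary 2.
- Every rational point of $U$ is bad, by the first example in the proof of Corollary 2.
- A bad point with $a_2>1$ has $p_1\ge0$. Hence $\xi>0$ and $\eta>1$, so it lies in $W$. The case $a_1>1$ is symmetric.

Let $\ell=\alpha a_1+\beta a_2=\alpha\bar a_1+\beta\bar a_2+P\xi+Q\eta$. Its infima over $W$ and over $W\cap\{\xi,\eta<1\}$ both equal its minimum on the arc
$$\xi=\frac{t-1}{K-1},\qquad\eta=\frac{K/t-1}{K-1},\qquad1\le t\le K.$$
Minimizing $Pt+QK/t$ on $[1,K]$ shows that this minimum is the left side of (5). The infimum of $\ell$ over $U$ is its value at the vertex, which is at least $1$ exactly when (2) holds.

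Statement (1) says that $\ell>1$ at every bad point. A nonconstant linear function does not attain its infimum on an open set. So (1) holds exactly when both infima are at least $1$. ∎

## 5. Exponents bound mixed multiplicities

**Proposition 8.** *Let $v\in\mathcal V$ have exponents $u_1\ge\dots\ge u_n$, and let $\mathfrak a$ be $\mathfrak m$-primary. Then*
$$e_j(\mathfrak a)\ge\frac{v(\mathfrak a)^j}{u_1\cdots u_j}\qquad\text{for }1\le j\le n. \tag{10}$$

The proof cuts down a family of arcs one dimension at a time. Put
$$T_r=\mathbb C[[t,s_1,\dots,s_r]],\qquad S_r=\mathbb C[[t,x_1,\dots,x_r]],$$
and write $\mathcal I_k(G)$ for the ideal of $k\times k$ minors of a matrix $G$.

For integers $u_1\ge\dots\ge u_r\ge1$, a *family of type* $(u_1,\dots,u_r)$ is a tuple $\Phi=(\Phi_1,\dots,\Phi_r)$ of elements of $tT_r$ whose matrix $G=(\partial\Phi_i/\partial s_l)$ satisfies
$$\mathcal I_k(G)=(t^{u_{r-k+1}+\dots+u_r})\qquad\text{for }1\le k\le r.$$
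For $g\in S_r$, put $\nu_\Phi(g)=\operatorname{ord}_tg(t,\Phi)$. This function is additive on products. Put
$$F_\Phi^k=\{g\in S_r:\nu_\Phi(g)\ge k\},\qquad H_\Phi(k)=\dim_{\mathbb C}S_r/F_\Phi^k.$$
The number $H_\Phi(k)$ is finite, since $F_\Phi^k$ contains the $k$-th power of the maximal ideal. It is zero for $k\le0$.

**Lemma 9.** *Let $\Phi$ have type $(u_1,\dots,u_r)$ with $r\ge1$. After permuting the $x_i$, there are $\gamma\in t\mathbb C[[t]]$ and a family $\Phi'$ of type $(u_1,\dots,u_{r-1})$ with the following properties for all $k$. The substitution $S_r\to S_{r-1}$ given by $x_r\mapsto\gamma(t)$ maps $F_\Phi^k$ into $F_{\Phi'}^k$, and*
$$H_\Phi(k)\ge H_\Phi(k-u_r)+H_{\Phi'}(k).$$

*Proof.* All entries of $G$ are divisible by $t^{u_r}$. After permuting rows and columns, we may assume that $\partial\Phi_r/\partial s_r$ is $t^{u_r}$ times a unit.

Put $\gamma(t)=\Phi_r(t,0)$. Since the characteristic is zero, $\Phi_r-\gamma$ is divisible by $t^{u_r}$. The quotient can replace $s_r$ as a coordinate of $T_r$. This change fixes $t$ and multiplies $G$ by an invertible matrix. So we may assume that
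$$\Phi_r=\gamma(t)+t^{u_r}s_r,\qquad G=\begin{pmatrix}G'&*\\0&t^{u_r}\end{pmatrix}.$$

Row operations clear the block $*$. Laplace expansion gives $\mathcal I_{k+1}(G')\subset t^{u_r}\mathcal I_k(G')$. Hence
$$\mathcal I_{k+1}(G)=\mathcal I_{k+1}(G')+t^{u_r}\mathcal I_k(G')=t^{u_r}\mathcal I_k(G').$$
It follows that $\Phi'=(\Phi_1,\dots,\Phi_{r-1})|_{s_r=0}$ has type $(u_1,\dots,u_{r-1})$. Setting $s_r=0$ cannot lower the order in $t$, so $F_\Phi^k$ maps into $F_{\Phi'}^k$.

Finally, $h=x_r-\gamma(t)$ has $\nu_\Phi(h)=u_r$. So there is an exact sequence
$$0\to S_r/F_\Phi^{k-u_r}\xrightarrow{\ h\ }S_r/F_\Phi^k\to S_r/(F_\Phi^k+(h))\to0.$$
Its last term surjects onto $S_{r-1}/F_{\Phi'}^k$. ∎

For $r=0$ we have $H(k)=k_+$. By Lemma 9 and induction, every family of type $(u_1,\dots,u_r)$ satisfies, for $k\ge0$,
$$H_\Phi(k)\ge\#\Big\{\alpha\in\mathbb Z_{\ge0}^{r+1}:\alpha_0+\sum_{i=1}^r u_i\alpha_i<k\Big\}\ge\frac{k^{r+1}}{(r+1)!\,u_1\cdots u_r}. \tag{11}$$

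*Proof of Proposition 8.* Both sides of (10) are unchanged by scaling $v$, so assume $v=\operatorname{ord}_E$. Put $p=v(\mathfrak a)$. After a general linear change of coordinates, the restriction of $\mathfrak a$ to every $j$-dimensional coordinate subspace has multiplicity $e_j(\mathfrak a)$.

Take coordinates $z_1,\dots,z_n$ centred at a general closed point of $E=\{z_1=0\}$. Expand each $x_i$ as a power series in $z$, and put
$$\Phi_i=x_i(te^{s_1},s_2,\dots,s_n).$$
Under this substitution, $\partial/\partial s_1$ corresponds to $z_1\partial/\partial z_1$. So $G$ is obtained from the matrix that defines the exponents. At a general point of $E$, the ideals of minors of that matrix are generated by the powers of $z_1$ given by (6). Therefore $\Phi$ has type $(u_1,\dots,u_n)$. Also $\mathfrak aS_n\subset F_\Phi^p$.

Apply Lemma 9 a total of $n-j$ times. We obtain a family $\Psi$ of type $(u_1,\dots,u_j)$ such that the image $\mathfrak b\subset S_j$ of $\mathfrak aS_n$ lies in $F_\Psi^p$. Each series $\gamma$ vanishes at $t=0$. So the image $\mathfrak b_0$ of $\mathfrak b$ in $S_j/(t)$ is the restriction of $\mathfrak a$ to a coordinate subspace, and $e(\mathfrak b_0)=e_j(\mathfrak a)$.

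Since $\nu_\Psi(t)=1$ and $\mathfrak b^{\lceil k/p\rceil}\subset F_\Psi^k$, we have
$$H_\Psi(k)-H_\Psi(k-1)=\dim\frac{S_j}{F_\Psi^k+(t)}\le\dim\frac{S_j/(t)}{\mathfrak b_0^{\lceil k/p\rceil}}=\frac{e_j(\mathfrak a)}{j!\,p^j}\,k^j+O(k^{j-1}).$$
Summing over $k$ gives
$$H_\Psi(k)\le\frac{e_j(\mathfrak a)}{(j+1)!\,p^j}\,k^{j+1}+O(k^j).$$
Comparing with (11) as $k\to\infty$ proves (10). ∎

## 6. The second inequality

### Proof of Theorem C

*Condition 1 implies condition 2.* Choose $v\in\mathcal V$ with $A_\Delta(v)-c\,v(\mathfrak a)\le\tau$, and let $u_i$ be its exponents. By Lemma 5(b) and the rearrangement inequality,
$$\sum(a_i)_+v(x_i)\le\sum(a_i)_+u_i.$$
By Lemma 5(a), $v(x_i)\ge u_n$ for every $i$. Hence
$$A_\Delta(v)\ge\sum u_i-\sum(a_i)_+u_i+\delta u_n=\sum\kappa_iu_i.$$
So $c\,v(\mathfrak a)\ge(\sum\kappa_iu_i-\tau)_+$, and Proposition 8 gives condition 2.

*Condition 2 implies condition 1.* Put $y_i=x_i-x_n$ if $i<n$ and $a_i<0$, and put $y_i=x_i$ otherwise. Let $v$ be the monomial valuation in the coordinates $y$ with weights $u$. Then $v(x_i)=u_n$ if $a_i<0$, and $v(x_i)=u_i$ otherwise. Thus $A_\Delta(v)=\sum\kappa_iu_i$.

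Let $p=u_1\cdots u_n$ and $\mathfrak a=(y_1^{p/u_1},\dots,y_n^{p/u_n})$. Then $v(\mathfrak a)=p$ and $e_j(\mathfrak a)=p^j/(u_1\cdots u_j)$. Take $c=(\sum\kappa_iu_i-\tau)/p$ if this is positive, and take $c>0$ sufficiently small otherwise. Condition 1 then holds. ∎

### Proof of Corollary 4

Apply Theorem C with $\tau=1$ and $h_1=\infty$. The optimal bound is the minimum of
$$\frac{(u_1+(1+\delta)u_2-1)^2}{u_1u_2}$$
over integers $u_1\ge u_2\ge1$. For $u_2\ge2$, this expression is at least
$$\frac{(u_1+(\delta+\frac12)u_2)^2}{u_1u_2}\ge4\delta+2.$$
For $(u_1,u_2)=(k,1)$, it equals
$$\frac{(k+\delta)^2}k=4\delta+\frac{(k-\delta)^2}k=k+2\delta+\frac{\delta^2}k.$$
This is at most $4\delta+1$ when $k=\lfloor\delta\rfloor+1$, so the minimum is attained with $u_2=1$. If $\delta\notin\mathbb Z$, the last two expressions show that the minimum exceeds both $4\delta$ and $1+2\delta$. ∎

## 7. Equality in the Demailly–Pham inequality

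We construct coordinates by differentiating elements of the ideal, as in the construction of hypersurfaces of maximal contact in resolution of singularities.

**Proposition 10.** *Suppose that (10) is an equality for every $j$. Then the numbers $d_i=v(\mathfrak a)/u_i$ are integers, and there are coordinates $y_1,\dots,y_n\in R$ in which*
$$v=v_u,\qquad\overline{\mathfrak a}=\overline{(y_1^{d_1},\dots,y_n^{d_n})}.$$

*Proof.* Put $p=v(\mathfrak a)$. We show by induction on $k\le n-1$ that there are coordinates with $v(y_i)\ge u_i$ for all $i\le k$. For $k=0$ there is nothing to prove.

Suppose that this holds for some $k\le n-2$, and let $w=(u_1,\dots,u_k,u_{k+1},\dots,u_{k+1})$. By Lemma 5(c), every monomial occurring in an element of $\mathfrak a$ has $w$-weight at least $p$.

We claim that some $g\in\mathfrak a$ contains a monomial $y^\alpha y_l$ of weight exactly $p$ with $l>k$. Suppose not. Then every monomial that occurs and involves one of $y_{k+1},\dots,y_n$ has weight at least $p+1$. Multiply the last $n-k$ entries of $w$ by $p/(p+1)$, and call the result $w'$. We still have $v_{w'}(\mathfrak a)\ge p$. Proposition 8, applied to $(p+1)v_{w'}$, gives
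$$e_{k+1}(\mathfrak a)\ge\frac{p+1}p\cdot\frac{p^{k+1}}{u_1\cdots u_{k+1}}.$$
This contradicts the assumed equality and proves the claim.

Put $h=\partial^\alpha g$. By Lemma 5(c),
$$v(h)\ge p-\langle w,\alpha\rangle=u_{k+1}>0.$$
The coefficient of $y_l$ in $h$ is nonzero. So we may replace $y_l$ by $h$ and renumber it as $y_{k+1}$. This completes the induction.

We also have $v(y_n)\ge v(\mathfrak m)=u_n$, so $v\ge v_u$ on $R$. Lemma 5(c) with $k=n-1$ gives $v\le v_u$. Hence $v=v_u$.

Choose an integer $r>0$ such that all $rd_i$ are integers. Then
$$\mathfrak a^r\subset\{g:v_u(g)\ge rp\}=\overline{(y_1^{rd_1},\dots,y_n^{rd_n})}.$$
Both ideals have multiplicity $r^nd_1\cdots d_n$. By Rees's theorem, they have the same integral closure. Restricting to the $y_i$-axis shows that $d_i$ is the order of $\mathfrak a$ on that axis. So $d_i$ is an integer, and we may take $r=1$. ∎

### Proof of Theorem D

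The "if" direction follows from the formulas for diagonal ideals in §1.3, since thresholds and multiplicities depend only on the integral closure. We prove the converse.

**The case $l=n$.** The ideal $\mathfrak a$ is $\mathfrak m$-primary, so it is extended from $R$. Choose $v\in\mathcal V$ computing its threshold. Put
$$\rho_j=\frac{u_j}{v(\mathfrak a)},\qquad\sigma_j=\frac{e_{j-1}}{e_j},\qquad\sigma_{n+1}=0.$$
Then $\operatorname{lct}(\mathfrak a)=\sum\rho_j$, and the sequence $\sigma_j$ is non-increasing. By Proposition 8, $e_j\rho_1\cdots\rho_j\ge1$. Using $t-1\ge\log t$ and summation by parts, we obtain
$$\sum_j(\rho_j-\sigma_j)\ \ge\ \sum_j\sigma_j\log\frac{\rho_j}{\sigma_j}\ =\ \sum_j(\sigma_j-\sigma_{j+1})\log(e_j\rho_1\cdots\rho_j)\ \ge\ 0.$$
This reproves (4).

If $\operatorname{lct}(\mathfrak a)=E_n(\mathfrak a)$, then the first inequality is an equality. So $\rho_j=\sigma_j$ for all $j$, which means that (10) is an equality for all $j$. Proposition 10 now gives the result, with $d_j=e_j/e_{j-1}$.

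**The case $l<n$.** We work in $\widehat R$ and put $\mathfrak a_N=\mathfrak a+\mathfrak m^N$.

*Step 1: for large $N$, the ideal $\mathfrak a_N$ attains equality in (4).* For $j\le l$, the restriction of $\mathfrak a$ to a general $j$-plane has colength at most $e_j(\mathfrak a)$. So $e_j(\mathfrak a_N)=e_j(\mathfrak a)$ once $N\ge e_j(\mathfrak a)$. For $j>l$, the inclusion $\mathfrak m^N\subset\mathfrak a_N$ gives $e_j(\mathfrak a_N)\le Ne_{j-1}(\mathfrak a_N)$.

Let $\mathfrak q$ be generated by $n-l$ general linear forms. Since $\dim\widehat R/\mathfrak a\le n-l$, the ideal $\mathfrak q$ is a reduction of $\mathfrak m$ modulo $\mathfrak a$. That is, $\mathfrak m^{k+1}\subset\mathfrak q\mathfrak m^k+\mathfrak a$ for some $k$.

Thus every $v\in\mathcal V$ satisfies $v(\mathfrak q)=v(\mathfrak m)$ or $v(\mathfrak a)\le(k+1)v(\mathfrak m)$. For $N>k$, either alternative gives $v(\mathfrak a_N)=v(\mathfrak a+\mathfrak q^N)$. So these two $\mathfrak m$-primary ideals have the same threshold. By (4) and subadditivity,
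$$E_l(\mathfrak a)+\frac{n-l}N\le E_n(\mathfrak a_N)\le\operatorname{lct}(\mathfrak a_N)=\operatorname{lct}(\mathfrak a+\mathfrak q^N)\le\operatorname{lct}(\mathfrak a)+\frac{n-l}N.$$
The two ends agree, so equality holds throughout. In particular, $e_j(\mathfrak a_N)=Ne_{j-1}(\mathfrak a_N)$ for $j>l$.

By the case $l=n$, the numbers $d_j=e_j(\mathfrak a)/e_{j-1}(\mathfrak a)$ for $j\le l$ are integers, and there is an automorphism $\varphi_N$ of $\widehat R$ with
$$\varphi_N(\mathfrak a)\subset\overline{(x_1^{d_1},\dots,x_l^{d_l},x_{l+1}^N,\dots,x_n^N)}\subset\mathfrak d+\mathfrak m^{\lceil N/(d_1\cdots d_l)\rceil}. \tag{12}$$
Here $\mathfrak d=\overline{(x_1^{d_1},\dots,x_l^{d_l})}$. The second inclusion holds because a monomial $x^\alpha\notin\mathfrak d$ satisfies $\sum_{i\le l}\alpha_i/d_i\le1-1/(d_1\cdots d_l)$.

*Step 2: passing to the limit.* The condition $\varphi(\mathfrak a)\subset\mathfrak d$ on an automorphism $\varphi$ is a countable system of polynomial equations. The unknowns are the Taylor coefficients of $\varphi$ and the inverse of the determinant of its linear part. By (12), every finite subsystem has a solution.

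The system therefore defines a nonzero countably generated $\mathbb C$-algebra. Its quotient by a maximal ideal is a field of countable dimension over $\mathbb C$, and hence equals $\mathbb C$. So the whole system has a solution. After changing coordinates, we may assume that $\mathfrak a\subset\mathfrak d$.

*Step 3: the integral closure of $\mathfrak a$ is $\mathfrak d$.* Replace $x_{l+1},\dots,x_n$ by general linear forms, and now let $\mathfrak q=(x_{l+1},\dots,x_n)$. Modulo $\mathfrak q$, both $\mathfrak a$ and $\mathfrak d$ have multiplicity $d_1\cdots d_l$. By Rees's theorem, $\mathfrak d^{k+1}\subset\mathfrak a\mathfrak d^k+\mathfrak q$ for some $k$.

The ideals $\mathfrak q$ and $\mathfrak d^{k+1}$ are generated by monomials in disjoint sets of variables, so their intersection is their product. Hence
$$\mathfrak d^{k+1}=\mathfrak a\mathfrak d^k+\mathfrak q\mathfrak d^{k+1}.$$
By Nakayama's lemma, $\mathfrak d^{k+1}=\mathfrak a\mathfrak d^k$. Thus $\overline{\mathfrak a}=\mathfrak d$. ∎
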